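\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\alph*)},itemsep=.5ex}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tS}{\tilde{S}}
\DeclareMathOperator{\IBr}{IBr}
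\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}

\begin{document}

\title{Fake Galois actions via Adams operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Farrell and Ruhstorfer that the irreducible Brauer characters of the universal covering group of any non-abelian finite simple group admit fake Galois actions. The proof uses the true Galois action on virtual Brauer characters, together with a barycentre construction for linear and unitary groups and a counting argument in the other cases.
\end{abstract}

\maketitle

% ----------------------------------------------------------------
\section{Introduction}
% ----------------------------------------------------------------

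When one finite group acts coprimely on another, the Glauberman--Isaacs correspondence matches the invariant irreducible characters with the irreducible characters of the group of fixed points. Navarro \cite{Nav} asked whether the corresponding sets of $\ell$-Brauer characters also have the same size. Sp\"ath and Vallejo Rodr\'iguez \cite{SV} reduced this question to two conditions on simple groups. One of them compensates for the fact that a Galois conjugate of an irreducible Brauer character need not be a Brauer character. It asks for a \emph{fake Galois action}: a permutation of the irreducible Brauer characters with the effect on Clifford theory that a Galois automorphism would have (Definition~\ref{def:fake}).

Navarro, Sp\"ath and Tiep \cite{NST} verified this condition for simple groups with cyclic outer automorphism group and for groups of Lie type in characteristic $\ell$. Farrell and Ruhstorfer treated the remaining groups, and so obtained the following result \cite[Theorem A]{FR}.

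\begin{theoremA}
Let $\ell$ be a prime, $X$ the universal covering group of a non-abelian finite simple group $S$, and $m$ a non-negative integer coprime to $|X|$. Then $\IBr(X)$ admits a fake $m$th Galois action with respect to $X\lhd X\rtimes\Aut(X)$.
\end{theoremA}

This theorem is quoted by Feng and Wu \cite{FW} in their recent affirmative answer to Navarro's question for $\ell>3$, and we know of no proof other than the original one. In type A that proof combines the unitriangularity of the decomposition matrices of $\GL_n(q)$ and $\GU_n(q)$ with Denoncin's stable basic sets for $\SL_n(q)$ and $\SU_n(q)$ \cite{Den} and the stabiliser and extension theorem of Cabanes and Sp\"ath \cite{CS}. In the other types it builds projective representations case by case. Exceptional covering groups require further constructions.

The proof given here needs none of these constructions, and uses no result from \cite{CS,Den,FR,NST}. What we need to know about simple groups is their outer automorphism groups and Schur multipliers, Steinberg's restriction theorem, and unitriangularity for $\GL_n(q)$ and $\GU_n(q)$. The main tool is the Adams operation $\psi(\theta)(x)=\theta(x^m)$. The virtual character $\psi(\theta)$ already has the required Clifford theory, and the task is to replace it by an irreducible one. In type A and non-defining characteristic, the coefficients of $\psi(\theta)$ add up to $1$ on a distinguished orbit of the diagonal automorphisms. They therefore have a barycentre in that orbit, and we send $\theta$ to this barycentre. In almost all other cases it suffices to reduce $\psi$ modulo one prime and count fixed points.

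Several ingredients have precedents. The use of the Galois action on a unitriangular basic set of $\GL_n(q)$ or $\GU_n(q)$ is due to \cite{FR}, and the use of complex conjugation in Section~\ref{sec:rest} follows \cite{NST,FR}. Lemma~\ref{lem:marks} is Burnside's argument with marks, in the cohomological setting found in \cite{GRR}. Lemma~\ref{lem:conlon} is a variant of Conlon's theorem on permutation modules \cite{Con}, which has been applied to basic sets of Brauer characters by Feng, Li and Zhang and by Feng and Wu; see \cite[Sections 1 and 2]{FW}. The comparison of orbit lengths in Lemma~\ref{lem:orbits} resembles an argument in \cite[Section 2.2]{Den}. Taking determinants to control a factor set goes back to Schur; for related arguments with virtual Brauer characters see \cite[Sections 3 and 4]{FW}.

Section~\ref{sec:prelim} restates the problem in terms of cohomology classes and collects the results we quote. Section~\ref{sec:A} contains the barycentre construction and Section~\ref{sec:hypo} the counting argument. Section~\ref{sec:rest} supplements the latter for $\mathrm D_4(q)$, $\mathrm E_6(q)$ and $L_3(4)$. Theorem A is deduced in Section~\ref{sec:main}.

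% ----------------------------------------------------------------
\section{Notation, definitions and preliminary results}\label{sec:prelim}
% ----------------------------------------------------------------

\subsection{Notation}
Fix a prime $\ell$ and put $\F=\overline{\F}_\ell$. Our notation for Brauer characters is that of \cite{N}. In particular, $\chi^\circ$ is the restriction of an ordinary character $\chi$ to the $\ell$-regular elements. We write $[\eta:\theta]$ for the coefficient of $\theta\in\IBr(G)$ in $\eta\in\Z\IBr(G)$.

For a finite group $G$ with Schur multiplier $M(G)$ we put $\HH^2(G)=\HH^2(G,\F^\times)\cong\Hom(M(G),\F^\times)$. The order $e$ of a class in $\HH^2(G)$ divides $|G|$ and is prime to $\ell$, and the class contains a normalised cocycle $\beta$ with $\beta^e=1$.

Throughout, $S$ is a non-abelian finite simple group, $X$ is its universal covering group, and $A=\Aut(X)\cong\Aut(S)$. We write $\bar x\in A$ for the automorphism $y\mapsto xyx^{-1}$ given by $x\in X$, and identify $S$ with the group of these automorphisms. The group $A$ acts on characters by ${}^a\theta=\theta\circ a^{-1}$.

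\subsection{Fake $m$th Galois action}
Let $N\lhd G$ and $\theta\in\IBr(N)$. A projective $\F$-representation $\mP$ of the stabiliser $G_\theta$, with $\mP(g)\mP(h)=\alpha(g,h)\mP(gh)$, is \emph{associated to $\theta$} if $\mP_N$ affords $\theta$ and $\alpha(g,n)=\alpha(n,g)=1$ for all $g\in G_\theta$ and $n\in N$. We use the definition of \cite{SV} in the form given in \cite[Definitions 2.1 and 2.2]{FR}.

\begin{definition}\label{def:fake}
Let $m$ be a positive integer coprime to $|N|$. A \emph{fake $m$th Galois action} on $\IBr(N)$ with respect to $N\lhd G$ is a $G$-equivariant permutation $f_m$ of $\IBr(N)$ with the following property. For each $\theta\in\IBr(N)$ there are projective representations $\mP$ and $\mP'$ of $G_\theta$, associated to $\theta$ and $f_m(\theta)$ and with factor sets $\alpha$ and $\alpha'$, such that
\begin{enumerate}
\item the values of $\alpha$ are roots of unity of order prime to $m$, and $\alpha'=\alpha^m$;
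\item for each $g\in\mathrm C_G(N)$, the matrices $\mP(g)$ and $\mP'(g)$ are scalars $\xi$ and $\xi^m$, where $\xi$ is a root of unity of order prime to $m$.
\end{enumerate}
\end{definition}

Since $X$ is perfect, both conditions can be expressed by a single cohomology class. Let the representation $\mD$ afford $\theta\in\IBr(X)$. For each $a\in A_\theta$ there is an invertible matrix $\mQ(a)$, unique up to a scalar, such that
\begin{equation}\label{eq:Q}
\mQ(a)\mD(x)\mQ(a)^{-1}=\mD(a(x))\qquad\text{for all }x\in X.
\end{equation}
Thus $\mQ$ is a projective representation of $A_\theta$. The class of its factor set depends only on $\theta$, and we denote it by $c_\theta\in\HH^2(A_\theta)$. Every cocycle in this class is obtained by rescaling $\mQ$.

\begin{lemma}\label{lem:translate}
Let $m$ be a positive integer coprime to $|X|$ and to the orders of all the classes $c_\theta$. Let $f_m$ be an $A$-equivariant permutation of $\IBr(X)$ such that
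\begin{equation}\label{eq:goal}
c_{f_m(\theta)}=c_\theta^{\,m}\qquad\text{for all }\theta\in\IBr(X).
\end{equation}
Then $f_m$ is a fake $m$th Galois action with respect to $X\lhd X\rtimes A$.
\end{lemma}

\begin{proof}
Let $c_\theta$ have order $e$. Choose $\mD,\mQ$ for $\theta$ so that the factor set $\beta$ is normalised and $\beta^e=1$, and choose $\mD',\mQ'$ for $f_m(\theta)$ with factor set $\beta^m$. Then $\mP(x,a)=\mD(x)\mQ(a)$ and $\mP'(x,a)=\mD'(x)\mQ'(a)$ are projective representations of $X\rtimes A_\theta$ associated to $\theta$ and $f_m(\theta)$. Their factor sets are inflated from $\beta$ and $\beta^m$, which gives (a).

The centraliser of $X$ consists of the elements $(x^{-1},\bar x)$. On such an element $\mP$ and $\mP'$ are scalars $\xi(x)$ and $\xi'(x)$. As $\mQ(\bar x)=\xi(x)\mD(x)$, we have $\xi(x)\xi(y)=\beta(\bar x,\bar y)\xi(xy)$, and likewise for $\xi'$ and $\beta^m$. So $\xi^e$ and $\xi'\xi^{-m}$ are homomorphisms $X\to\F^\times$. Both are trivial because $X$ is perfect, which gives (b).
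\end{proof}

The following assumption will be removed in Section~\ref{sec:main}.

\begin{assumption}\label{ass}
Until the end of Section~\ref{sec:rest}, $m$ is a positive integer coprime to $|X||A|$.
\end{assumption}

For $S\le H\le A$ and $c\in\HH^2(H)$ we put
\[
\mI(H,c)=\{\theta\in\IBr(X)\mid H\le A_\theta\text{ and }c_\theta|_H=c\}.
\]

\begin{lemma}\label{lem:marks}
If $|\mI(H,c)|=|\mI(H,c^m)|$ for all such pairs $(H,c)$, then some $A$-equivariant permutation $f_m$ of $\IBr(X)$ satisfies \eqref{eq:goal}.
\end{lemma}

\begin{proof}
Let $\mJ(H,c)$ be the set of $\theta$ with $(A_\theta,c_\theta)=(H,c)$. Then $\mI(H,c)$ is the disjoint union of the sets $\mJ(K,b)$ with $H\le K$ and $b|_H=c$. Since the $m$th power map is bijective on each $\HH^2(K)$, the set $\mI(H,c^m)$ is the disjoint union of the corresponding sets $\mJ(K,b^m)$. Induction on $|A:H|$ gives $|\mJ(H,c)|=|\mJ(H,c^m)|$.

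The pairs $(H,c)$ and $(H,c^m)$ have the same stabiliser $B$ under conjugation by $A$, and $B/H$ acts freely on $\mJ(H,c)$ and on $\mJ(H,c^m)$. So there is a $B$-equivariant bijection between these sets. Choose such a bijection for one pair in each $A$-orbit, and extend by $A$-equivariance.
\end{proof}

\subsection{Results from group theory}
A finite group is \emph{hypoelementary} if, for some prime $r$, it has a normal $r$-subgroup with cyclic quotient. This subgroup may be taken to be a Sylow subgroup. Subgroups of hypoelementary groups are hypoelementary. The next lemma relies on the classification of the finite simple groups.

\begin{lemma}\label{lem:out}
For each prime $r\nmid|X|$, the Sylow $r$-subgroups of $A$ are cyclic. Moreover, one of the following holds:
\begin{enumerate}
\item $A/S$ is hypoelementary;
\item $X$ is $\SL_n(q)$ or $\SU_n(q)$ with $n\ge3$;
\item $S$ is $\mathrm D_4(q)$ with $q>2$, or $\mathrm E_6(q)$ with $3\mid q-1$, or $L_3(4)$.
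\end{enumerate}
\end{lemma}

\begin{proof}
For the alternating and sporadic groups and the Tits group, $A/S$ is a $2$-group. For $S$ of Lie type we use \cite[Theorem 2.5.12]{GLS}. We have $A/S=O\rtimes\Phi\Gamma$, where $O$, $\Phi$ and $\Gamma$ are the groups of outer diagonal, field and graph automorphisms. The group $\Phi$ is cyclic and all prime divisors of $|O||\Gamma|$ divide $|S|$. This proves the first claim.

Suppose that $S$ is not $L_n(q)$ or $U_n(q)$ with $n\ge3$. Then $|O|\le4$, so (a) holds if $\Phi\Gamma$ is cyclic. This leaves the untwisted groups $\mathrm D_n(q)$ and $\mathrm E_6(q)$. For $\mathrm D_n(q)$ with $n\ge5$, and for $\mathrm E_6(q)$ with $3\nmid q-1$, the group $O\Gamma$ is a normal $2$-subgroup with cyclic quotient. For $\mathrm D_4(2)$ we have $A/S\cong S_3$. The other groups are listed in (c).

Finally, for $L_n(q)$ and $U_n(q)$ with $n\ge3$, statement (b) holds unless $S$ is $L_3(4)$ or one of $L_3(2)$, $L_4(2)$, $U_4(2)$, $U_4(3)$, $U_6(2)$ \cite[Table 6.1.3]{GLS}. For the last five groups $A/S$ is a $2$-group or $S_3$.
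\end{proof}

\subsection{Results from character theory}
Let $N\lhd G$ and $\theta\in\IBr(N)$. We use the following facts from \cite[Chapter 8]{N}. The last one follows from the first two and the Clifford correspondence.
\begin{enumerate}[label=(C\arabic*)]
\item Suppose that $\theta$ is $G$-invariant. Then $\theta$ extends to $G$ if $G/N$ is cyclic, or if $\theta$ extends to the preimage of every Sylow subgroup of $G/N$.
\item If $\varphi$ is an extension of $\theta$ to $G$, then $\lambda\mapsto\lambda\varphi$ is a bijection $\IBr(G/N)\to\IBr(G\mid\theta)$. In particular, $\theta$ then has $|\Hom(G/N,\F^\times)|$ extensions.
\item If $G/N$ is solvable and $\varphi\in\IBr(G\mid\theta)$, then $\varphi(1)/\theta(1)$ divides $|G:N|$.
\item If $G/N$ is cyclic, then each member of $\IBr(G\mid\theta)$ restricts to the sum of the $G$-orbit of $\theta$, and any two members differ by a linear Brauer character of $G/N$.
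\end{enumerate}

Let $G$ have order prime to $m$. For $\varphi\in\Z\IBr(G)$ and $\ell$-regular $g\in G$ put
\[
\psi(\varphi)(g)=\varphi(g^m).
\]
This \emph{Adams operation} commutes with pullback along homomorphisms, and hence with restriction and with automorphisms. If $\sigma$ is the Galois automorphism raising $|G|$th roots of unity to the $m$th power, then $\psi(\chi^\circ)=(\chi^\sigma)^\circ$ for $\chi\in\Irr(G)$.

\begin{lemma}\label{lem:adams}
The map $\psi$ is an automorphism of $\Z\IBr(G)$ of finite order. If $Z$ is a central $\ell'$-subgroup of $G$ and $\nu\in\IBr(Z)$, then $\psi$ maps $\Z\IBr(G\mid\nu)$ onto $\Z\IBr(G\mid\nu^m)$.
\end{lemma}

\begin{proof}
The functions $\chi^\circ$ span $\Z\IBr(G)$ \cite[Corollary 2.16]{N}, and $\psi$ permutes them. The second claim holds because $\Z\IBr(G\mid\nu)$ consists of those $\varphi\in\Z\IBr(G)$ with $\varphi(zg)=\nu(z)\varphi(g)$ for all $z\in Z$ and all $\ell$-regular $g$.
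\end{proof}

We will apply $\psi$ to the following central extensions.

\begin{notation}\label{not:hat}
Let $S\le H\le A$ and let $c\in\HH^2(H)$ have order $e$. Choose a normalised cocycle $\beta\in c$ with values in $Z=\{z\in\F^\times\mid z^e=1\}$. Let $\hat H$ be the set $Z\times H$ with the product $(z,a)(z',b)=(zz'\beta(a,b),ab)$. This is a group of order prime to $m$. We write $\hat K$ for the preimage of $K\le H$, and $\nu$ for the Brauer character of the inclusion $Z\to\F^\times$.

By the universal property of $X$, the map $X\to S$ lifts to a homomorphism $j\colon X\to\hat S$, and $\hat S=Zj(X)$. For $a\in H$ we have
\begin{equation}\label{eq:j}
(1,a)\,j(x)\,(1,a)^{-1}=j(a(x)),
\end{equation}
since the two sides are homomorphisms on the perfect group $X$ which agree modulo $Z$. For $\varphi\in\Z\IBr(\hat H)$ we write $\varphi_X=\varphi\circ j$.
\end{notation}

\begin{lemma}\label{lem:hat}
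Let $i\in\Z$ and $\theta\in\IBr(X)$. Then $\theta\in\mI(H,c^i)$ if and only if $\theta=\varphi_X$ for some $\varphi\in\IBr(\hat H\mid\nu^i)$. In that case there are exactly $|\Hom(H/S,\F^\times)|$ such $\varphi$.
\end{lemma}

\begin{proof}
The representations of $\hat H$ over $\nu^i$ are the maps $\mR(z,a)=z^i\mQ(a)$, where $\mQ$ is a projective representation of $H$ with factor set $\beta^i$. If $\mD=\mR\circ j$ affords $\theta$, then \eqref{eq:j} gives \eqref{eq:Q} for $a\in H$, so $\theta\in\mI(H,c^i)$. Conversely, let $\mD$ afford $\theta\in\mI(H,c^i)$ and choose $\mQ$ on $H$ satisfying \eqref{eq:Q}, with factor set $\beta^i$. By Schur's lemma $\mR\circ j$ and $\mD$ agree up to scalars, so they are equal as $X$ is perfect. Finally, the characters $\varphi$ in question are the extensions of one irreducible Brauer character of $\hat S=Zj(X)$, and (C2) counts them.
\end{proof}

\subsection{Linear and unitary groups}\label{sec:lie}
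Let $q=p^f$ with $p$ prime, and let $X$ be $\SL_n(q)$ or $\SU_n(q)$ with $n\ge3$. Let $\tX$ be $\GL_n(q)$ or $\GU_n(q)$ accordingly, and put $\tS=\tX/\mathrm Z(\tX)$. The group $\tX/X$ is cyclic of order dividing $|X|$, so $m$ is prime to $|\tX|$. We have $A=\tS\rtimes D$, where the group $D$ of field and graph automorphisms is $C_f\times C_2$ or $C_{2f}$ \cite[Theorems 2.5.1 and 2.5.12]{GLS}. In particular, the action of $A$ on $X$ extends to $\tX$.

For $\ell\ne p$, let $\mE=\mE(\tX,\ell')$ be the set of irreducible constituents of the Deligne--Lusztig characters $R_{\mathbf T}(\lambda)$ of $\tX$ with $\lambda$ of order prime to $\ell$. These Deligne--Lusztig characters are permuted by $A$ and by Galois automorphisms, and so the same is true of $\mE$. We quote the unitriangularity theorem of Dipper \cite{Dip} and Geck \cite{G1} in the following form.

\begin{theorem}\label{thm:tri}
Let $\ell\neq p$. There is a bijection $\mE\to\IBr(\tX)$, $\chi\mapsto\varphi_\chi$, such that $\chi^\circ-\varphi_\chi$ is an integral combination of characters $\varphi_\eta$ with $\eta(1)_p<\chi(1)_p$.
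\end{theorem}

As the ordering matters to us, we indicate where it can be read off. For the unipotent blocks of general linear and unitary groups the statement is recorded in \cite[Remark 2.3]{G2}, in terms of the $a$-invariant, which here is given by $\chi(1)_p=q^{a_\chi}$. It passes to direct products of such groups. The sum of blocks of $\tX$ attached to any semisimple $\ell'$-class is Morita equivalent to the sum of the unipotent blocks of such a product (\cite{BR}; see \cite[Theorems 9.12 and 10.1]{CE}). This equivalence preserves decomposition numbers and induces the Jordan decomposition of characters, which preserves the $p$-parts of degrees.

% ----------------------------------------------------------------
\section{Groups of type A in non-defining characteristic}\label{sec:A}
% ----------------------------------------------------------------

In this section $X$ and $\tX$ are as in Section~\ref{sec:lie}, and $\ell\ne p$. Let $C=\tX/X$ and let $\Omega$ be the set of $C$-orbits on $\IBr(X)$.

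\begin{lemma}\label{lem:orbits}
There is an $A$-equivariant permutation $T\mapsto T'$ of $\Omega$ such that
\[
\sum_{t\in T'}[\psi(\theta):t]=1\qquad\text{for all }T\in\Omega\text{ and }\theta\in T.
\]
\end{lemma}

\begin{proof}
By (C4), the restrictions to $X$ of the members of $\IBr(\tX)$ are precisely the orbit sums $\Sigma_T=\sum_{t\in T}t$. For $i\ge-1$ let $\Lambda_i$ be the $\Z$-span of the functions $(\chi^\circ)_X$ with $\chi\in\mE$ and $\chi(1)_p\le p^i$. It is stable under $A$ and $\psi$. By Theorem~\ref{thm:tri} it is also spanned by the corresponding $(\varphi_\chi)_X$, so it has a basis of orbit sums. Hence the sets $\Omega_i=\{T\mid\Sigma_T\in\Lambda_i\setminus\Lambda_{i-1}\}$ for $i\geq 0$ partition $\Omega$, and the $\Sigma_T$ with $T\in\Omega_i$ form a basis of $\Lambda_i/\Lambda_{i-1}$.

If $T\in\Omega_i$, then $\Sigma_T=(\varphi_\chi)_X$ for some $\chi\in\mE$ with $\chi(1)_p=p^i$, and
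\[
\psi(\Sigma_T)\equiv\psi(\chi^\circ)_X=((\chi^\sigma)^\circ)_X\equiv(\varphi_{\chi^\sigma})_X\pmod{\Lambda_{i-1}}.
\]
Having finite order, $\psi$ induces an automorphism of $\Lambda_i/\Lambda_{i-1}$. So the last term is $\Sigma_{T'}$ for some $T'\in\Omega_i$, determined by $T$, and $T\mapsto T'$ is a permutation. It commutes with $A$ because $\psi$ does.

The integer $w=\sum_{t\in T'}[\psi(\theta):t]$ is the same for all $\theta\in T$, since $\psi$ commutes with $C$. No element of $\Lambda_{i-1}$ involves a member of $T'$, so summing over $\theta\in T$ gives $w|T|=|T'|$. Thus $|T|\le|T'|$ for every $T$. As $T\mapsto T'$ permutes a finite set, equality holds throughout, and $w=1$.
\end{proof}

Let $\theta\in T$, and put $n_t=[\psi(\theta):t]$ for $t\in T'$. Choose $t_0\in T'$ and elements $g_t\in C$ with $t=g_t\cdot t_0$. We define $f_m(\theta)$ to be the \emph{barycentre}
\begin{equation}\label{eq:bary}
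f_m(\theta)=\Bigl(\prod_{t\in T'}g_t^{\,n_t}\Bigr)\cdot t_0\in T'.
\end{equation}
This does not depend on the choice of the $g_t$, because $C$ is abelian. Replacing $t_0$ by $g\cdot t_0$ replaces each $g_t$ by $g_tg^{-1}$, which has no effect because $\sum n_t=1$. Since no choices remain, $f_m$ is $A$-equivariant. In particular it is $C$-equivariant, so it maps $T$ onto $T'$. Hence $f_m$ is surjective, and therefore a permutation of $\IBr(X)$.

\begin{proposition}\label{prop:A}
The $A$-equivariant permutation $f_m$ satisfies \eqref{eq:goal}.
\end{proposition}

\begin{proof}
Fix $\theta\in T$ and let $H=A_\theta=A_{f_m(\theta)}$. This group stabilises $T'$. We use Notation~\ref{not:hat} with $c=c_\theta$.

We first find a cocycle in $c_{f_m(\theta)}$. Let $\rho\colon\tX\to\GL(V)$ be an irreducible $\F$-representation lying over $T'$. By (C4) we have $V=\bigoplus_{t\in T'}V_t$, where the $\F X$-module $V_t$ affords $t$, and $\rho(g)V_t=V_{g\cdot t}$. For $a\in H$ the representation $\rho\circ a$ also lies over $T'$. So by (C4) there are $R(a)\in\GL(V)$ and $\lambda_a\in\Hom(C,\F^\times)$ with
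\begin{equation}\label{eq:R}
R(a)\rho(g)R(a)^{-1}=\lambda_a(g)\rho(a(g))\qquad\text{for all }g\in\tX.
\end{equation}
For $a,b\in H$ put $\omega(a,b)=R(a)R(b)R(ab)^{-1}$. By \eqref{eq:R} there is $\mu\in\Hom(C,\F^\times)$, depending on $a$ and $b$, such that $\omega(a,b)\rho(g)=\mu(g)\rho(g)\omega(a,b)$ for all $g\in\tX$. Hence $\omega(a,b)$ commutes with $\rho(X)$ and acts on each $V_t$ by a scalar $\omega_t(a,b)$, and these scalars satisfy $\omega_{g\cdot t}(a,b)=\mu(g)\omega_t(a,b)$. As $\sum n_t=1$, it follows from \eqref{eq:bary} that
\begin{equation}\label{eq:affine}
\prod_{t\in T'}\omega_t(a,b)^{n_t}=\mu\Bigl(\prod_{t\in T'}g_t^{\,n_t}\Bigr)\omega_{t_0}(a,b)=\omega_{f_m(\theta)}(a,b).
\end{equation}
Since $H$ fixes $f_m(\theta)$, the operators $R(a)$ preserve $V_{f_m(\theta)}$, and they satisfy \eqref{eq:Q} on this subspace. So $\omega_{f_m(\theta)}$ is a cocycle in $c_{f_m(\theta)}$.

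Next we claim that, for every $\eta\in\Z\IBr(\hat H\mid\nu^m)$, the function
\begin{equation}\label{eq:det}
\prod_{t\in T'}\bigl(\beta^m\omega_t^{-1}\bigr)^{[\eta_X:t]}\colon\ H\times H\longrightarrow\F^\times
\end{equation}
is a coboundary. By additivity we may assume that $\eta$ is afforded by a simple $\F\hat H$-module $Y$. Let $\mQ(a)$ be the action of $(1,a)$ on $Y$, so that $\mQ$ has factor set $\beta^m$. As $j(X)\lhd\hat H$, the module $Y$ is semisimple over $X$. Thus
\[
W:=\Hom_X(V,Y)=\bigoplus_{t\in T'}\Hom_X(V_t,Y),\qquad\dim\Hom_X(V_t,Y)=[\eta_X:t].
\]
By \eqref{eq:j} and \eqref{eq:R}, the formula $\tau(a)w=\mQ(a)\circ w\circ R(a)^{-1}$ defines an invertible operator $\tau(a)$ on $W$, and
\[
\tau(a)\tau(b)w=\beta(a,b)^m\,(\tau(ab)w)\circ\omega(a,b)^{-1}.
\]
Taking determinants, we see that the value of \eqref{eq:det} at $(a,b)$ is $\det\tau(a)\det\tau(b)/\det\tau(ab)$. This proves the claim.

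By Lemma~\ref{lem:hat} there is $\varphi\in\IBr(\hat H\mid\nu)$ with $\varphi_X=\theta$. By Lemma~\ref{lem:adams} the claim applies to $\eta=\psi(\varphi)$, for which $[\eta_X:t]=[\psi(\theta):t]=n_t$. In view of \eqref{eq:affine}, it says that $\beta^m\omega_{f_m(\theta)}^{-1}$ is a coboundary. Hence $c_{f_m(\theta)}=c_\theta^{\,m}$.
\end{proof}

% ----------------------------------------------------------------
\section{Hypoelementary groups of outer automorphisms}\label{sec:hypo}
% ----------------------------------------------------------------

For all other groups we verify the hypothesis of Lemma~\ref{lem:marks}. The main step does not involve simple groups.

\begin{lemma}\label{lem:conlon}
Let $G$ be a finite group of order prime to $m$, and let $N\lhd G$ with $G/N$ hypoelementary. Let $Z\le N$ be a central $\ell'$-subgroup of $G$ and let $\nu\in\IBr(Z)$. Then $\IBr(G\mid\nu)$ and $\IBr(G\mid\nu^m)$ contain equally many characters which restrict irreducibly to $N$.
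\end{lemma}

\begin{proof}
Let $P/N$ be a normal Sylow $r$-subgroup of $G/N$ with $G/P$ cyclic; we allow $r=\ell$. Let $E_\nu$ be the set of those $\theta\in\IBr(N\mid\nu)$ which extend to $P$. For primes other than $r$ the Sylow subgroups of $G/N$ are cyclic. So by (C1), the members of $\IBr(N\mid\nu)$ which extend to $G$ are the fixed points of $G/P$ on $E_\nu$. By (C2) it suffices to show that $G/P$ has equally many fixed points on $E_\nu$ and on $E_{\nu^m}$.

Let $W$ be the largest quotient of $\F_r\otimes\Z\IBr(N)$ on which $P$ acts trivially. It is an $\F_r[G/P]$-module with a basis indexed by the $P$-orbits on $\IBr(N)$, and $\psi$ induces an automorphism of this module. Let $W_\nu$ be the image of the composite
\[
\Z\IBr(P\mid\nu)\xrightarrow{\ \mathrm{res}\ }\Z\IBr(N)\longrightarrow W.
\]
A character $\varphi\in\IBr(P\mid\nu)$ lying over $\theta\in\IBr(N)$ is sent to $\varphi(1)/\theta(1)$ times the basis vector given by the orbit of $\theta$. By (C3) this is zero unless $\varphi$ extends $\theta$. Hence $W_\nu$ is the permutation module of $G/P$ on $E_\nu$.

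By Lemma~\ref{lem:adams}, $\psi$ maps $W_\nu$ isomorphically onto $W_{\nu^m}$. A generator of $G/P$ has order prime to $r$, so its numbers of fixed points on $E_\nu$ and $E_{\nu^m}$ are the values at that generator of the $r$-Brauer characters of $W_\nu$ and $W_{\nu^m}$. They are therefore equal.
\end{proof}

\begin{proposition}\label{prop:hypo}
Let $S\le H\le A$ and $c\in\HH^2(H)$. Then $|\mI(H,c)|=|\mI(H,c^m)|$ in each of the following cases:
\begin{enumerate}
\item $H/S$ is hypoelementary;
\item $X$ is $\SL_n(q)$ or $\SU_n(q)$ with $n\ge3$ and $\ell\mid q$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:hat} we must show that $\IBr(\hat H\mid\nu)$ and $\IBr(\hat H\mid\nu^m)$ contain equally many characters which restrict irreducibly to $\hat S=Zj(X)$. In case (a) this is Lemma~\ref{lem:conlon} for $\hat S\lhd\hat H$.

In case (b), every simple $\F X$-module is the restriction of a module for $\SL_n(\F)$, by Steinberg's theorem \cite{St}. Each element of $\tX$ is a scalar multiple of an element of $\SL_n(\F)$, so $\tS$ acts trivially on $\IBr(X)$. Put $K=H\cap\tS$. Then $\hat K$ acts trivially on $\IBr(\hat S)$ and $\hat K/\hat S$ is cyclic. By (C4), a Brauer character of $\hat H$ is irreducible on $\hat S$ if and only if it is irreducible on $\hat K$. As $H/K$ embeds in the hypoelementary group $D$, we conclude by applying Lemma~\ref{lem:conlon} to $\hat K\lhd\hat H$.
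\end{proof}

% ----------------------------------------------------------------
\section{The groups $\mathrm D_4(q)$, $\mathrm E_6(q)$ and $L_3(4)$}\label{sec:rest}
% ----------------------------------------------------------------

Let $S$ be as in Lemma~\ref{lem:out}(c), with $q=p^f$. The following data are taken from \cite[Theorem 2.5.12 and Sections 6.1 and 6.3]{GLS}.
\[
\begin{array}{l|l|l}
S & A/S & M(S)\\ \hline
\mathrm D_4(q),\ q\text{ odd} & S_4\times C_f & C_2\times C_2\\
\mathrm D_4(q),\ q>2\text{ even} & S_3\times C_f & 1\\
\mathrm E_6(q),\ 3\mid q-1 & S_3\times C_f & C_3\\
L_3(4) & S_3\times C_2 & C_4\times C_4\times C_3
\end{array}
\]
In the first row $A/S$ acts on $M(S)$ through the surjection $S_4\to\Aut(C_2\times C_2)$. In the last row the elements of order $3$ of $A/S$ act non-trivially on $C_4\times C_4$, and hence fix none of its non-trivial characters.

\begin{proposition}\label{prop:rest}
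For these groups, $|\mI(H,c)|=|\mI(H,c^m)|$ for all $S\le H\le A$ and $c\in\HH^2(H)$.
\end{proposition}

\begin{proof}
Let $U$ be the projection of $H/S$ to the factor $S_4$ or $S_3$. If $U$ has prime power order, then $H/S$ is hypoelementary and Proposition~\ref{prop:hypo}(a) applies. So we may assume that $U$ is $S_3$, $A_4$ or $S_4$.

For finite groups $N\lhd G$, the Lyndon--Hochschild--Serre spectral sequence shows that
\[
|\HH^2(G)|\quad\text{divides}\quad|\HH^2(G/N)|\cdot|\HH^1(G/N,\Hom(N,\F^\times))|\cdot|\HH^2(N)^G|.
\]
The kernel of $H/S\to U$ is central and cyclic. Hence $|\HH^2(H/S)|$ divides $|M(U)|\cdot|U:[U,U]|$, which is $2$, $6$ or $4$ respectively. As $S$ is perfect, $|\HH^2(H)|$ divides $|\HH^2(H/S)|\cdot|\HH^2(S)^H|$. Since $3$ divides $|U|$, the group $\HH^2(S)^H\cong\Hom(M(S),\F^\times)^H$ is trivial in the first two rows. In the last two rows its order divides $3$, and $U=S_3$.

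So $|\HH^2(H)|$ divides $4$ or $6$. As $m$ is prime to $6$, we get $c^m=c$ or $c^m=c^{-1}$. Taking inverse transposes in \eqref{eq:Q} shows that $\theta\mapsto\bar\theta$ is a bijection from $\mI(H,c)$ to $\mI(H,c^{-1})$, and the result follows.
\end{proof}

% ----------------------------------------------------------------
\section{Proof of Theorem A}\label{sec:main}
% ----------------------------------------------------------------

\begin{theoremA}
Let $\ell$ be a prime, $X$ the universal covering group of a non-abelian finite simple group $S$, and $m$ a non-negative integer coprime to $|X|$. Then $\IBr(X)$ admits a fake $m$th Galois action with respect to $X\lhd X\rtimes\Aut(X)$.
\end{theoremA}

\begin{proof}
Note that $m>0$ since $X\ne1$. Let $d$ be the largest divisor of $|A|$ all of whose prime factors divide $|X|$, so that $(m,d)=1$. For $r\nmid|X|$ the Sylow $r$-subgroups of $A_\theta$ are cyclic by Lemma~\ref{lem:out}, so $\HH^2(A_\theta)$ has no $r$-torsion. Hence $c_\theta^{\,d}=1$ for all $\theta\in\IBr(X)$. By Lemma~\ref{lem:translate} it suffices to find an $A$-equivariant permutation of $\IBr(X)$ satisfying \eqref{eq:goal}. This condition depends only on $m$ modulo $d$, so by the Chinese remainder theorem we may make Assumption~\ref{ass}.

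If $X$ is $\SL_n(q)$ or $\SU_n(q)$ with $n\ge3$ and $\ell\nmid q$, the permutation is given by Proposition~\ref{prop:A}. In every other case of Lemma~\ref{lem:out}, Propositions~\ref{prop:hypo} and~\ref{prop:rest} show that $|\mI(H,c)|=|\mI(H,c^m)|$ for all pairs $(H,c)$, and the permutation is given by Lemma~\ref{lem:marks}.
\end{proof}

\end{document}
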